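\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\On}{O}
\DeclareMathOperator{\h}{H}
\renewcommand{\rho}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}

\begin{document}

\title[Coordinates via invariant measures]{Coordinates for Maximal Representations\\ via Invariant Measures}
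\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strubel's parametrization, by triples of matrices, of the maximal representations of the fundamental group of a pair of pants into $\Sp(2n,\R)$. It consists of a formula for the Toledo invariant as an averaged Maslov index, a lemma on monotone sequences of symmetric matrices, and one matrix product. Limit curves, rotation numbers and the Souriau index are not used.

As an application we recover the number of connected components of the space of maximal representations for surfaces with boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Maximal Representations and their Coordinates}
Maximal representations generalize holonomies of hyperbolic surfaces from $\PSL(2,\R)$ to Hermitian Lie groups. For surfaces with boundary they were introduced by Burger, Iozzi and Wienhard \cite{BIW10}. Throughout this paper $G=\Sp(2n,\R)$, and $\Sigma=\Sigma_{g,m}$ is a compact connected oriented surface of genus $g$ with $m\geq 1$ boundary components and $\chi(\Sigma)<0$. We write $\Gamma=\Gamma_{g,m}$ for its fundamental group. Every representation $\rho:\Gamma\to G$ has a \emph{Toledo invariant} $T_\rho$, recalled in Section \ref{SecToledo}, and $|T_\rho|\leq n|\chi(\Sigma)|$.

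\begin{definition}
The representation $\rho$ is \emph{maximal} if $T_\rho=n|\chi(\Sigma)|$. The space of maximal representations is $\Hom_{max}(\Gamma,G)$. Its quotient by conjugation, with the quotient topology, is $\Rep_{max}(\Gamma,G)$.
\end{definition}

Classical Fenchel-Nielsen coordinates start from the fact that a hyperbolic pair of pants is determined by three lengths. Strubel \cite{Strubel} found the analogue for maximal representations of
\[
\Gamma_{0,3}=\langle C_1,C_2,C_3\mid C_3C_2C_1\rangle ,
\]
in which the lengths become matrices. We abbreviate $X^{-\top}:=(X^\top)^{-1}$. Let $\bar B\subset\GL(n,\R)$ consist of the matrices all of whose complex eigenvalues have modulus at most $1$, and put
\[
R:=\{(X_1,X_2,X_3)\in\bar B^3\mid X_3X_2^{-\top}X_1\text{ is symmetric and positive definite}\}.
\]
The group $\On(n)$ acts on $R$ by simultaneous conjugation.

\begin{theorem}[Strubel]\label{ThmMain}
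For $(X_1,X_2,X_3)\in R$ the matrices
\begin{equation}\label{EqMatrices}
\begin{aligned}
c_1&=\begin{pmatrix}X_1&0\\ X_1+X_2^{-1}X_3^\top&X_1^{-\top}\end{pmatrix},\\
c_2&=\begin{pmatrix}-X_3^{-1}X_1^\top-X_2-X_2^{-\top}&X_2+X_3^{-1}X_1^\top\\ -X_3^{-1}X_1^\top-X_2^{-\top}&X_3^{-1}X_1^\top\end{pmatrix},\\
c_3&=\begin{pmatrix}X_3^{-\top}&-X_3^{-\top}-X_1^{-1}X_2^\top\\ 0&X_3\end{pmatrix}
\end{aligned}
\end{equation}
define a maximal representation $\bar f(X_1,X_2,X_3):C_i\mapsto c_i$. The map $\bar f$ induces a homeomorphism
\[
f:R/\On(n)\to\Rep_{max}(\Gamma_{0,3},\Sp(2n,\R)).
\]
\end{theorem}

Our purpose is a short proof of this theorem. The same tools give the second main result of \cite{Strubel}, without a gluing theorem.

\begin{theorem}[Strubel]\label{ThmComp}
For $m\geq1$ and $\chi(\Sigma_{g,m})<0$, the space $\Rep_{max}(\Gamma_{g,m},G)$ has $2^{2g+m-1}$ connected components.
\end{theorem}

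Both proofs rest on the following formula. Let $\Lambda$ be the space of Lagrangians of $\R^{2n}$ and $\beta:\Lambda^3\to\Z$ the Maslov index. For probability measures on $\Lambda$ we set
\[
\beta(\mu_1,\mu_2,\mu_3):=\int_{\Lambda^3}\beta\;d(\mu_1\otimes\mu_2\otimes\mu_3).
\]

\begin{theorem}\label{ThmFormulaIntro}
Let $\rho:\Gamma_{0,3}\to G$ be any representation, and let $\mu_i$ be a Borel probability measure on $\Lambda$ invariant under $c_i:=\rho(C_i)$. Then
\begin{equation}\label{EqPants}
T_\rho=\tfrac12\big(\beta(\mu_1,\mu_2,\mu_3)+\beta(c_3\mu_2,\mu_1,\mu_3)\big).
\end{equation}
\end{theorem}

\subsection{More on the Proof}
For Dirac measures, \eqref{EqPants} is Strubel's formula. He derives it from the rotation numbers of \cite{BIW10} and the Souriau index. To apply it he needs each $c_i$ to fix a Lagrangian, and this he takes from \cite[Lemma 8.8]{BIW10}, a consequence of the construction of limit curves in that paper. He then singles out a canonical fixed point by treating hyperbolic, parabolic and mixed elements in turn.

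Invariant measures, unlike fixed points, always exist. We can therefore apply \eqref{EqPants} first and deduce the fixed points from it. If $\rho$ is maximal, the formula forces the $c_3$-orbit of a $\mu_2$-typical point to be a monotone sequence of symmetric matrices, and the limit of this sequence is fixed by $c_3$. The same monotonicity produces the canonical fixed point and shows that it is unique, with no case distinction. Uniqueness and compactness then give the continuity of $f^{-1}$. Besides the definition of $T_\rho$, we import only the standard properties of the Maslov index and its relation to the K\"ahler class.

Several ingredients have precedents. The plan of moving three non-expanding fixed points to $(0,I,\infty)$ is Strubel's, and a series like \eqref{EqSeries} appears in his hyperbolic case. For representations with chosen fixed points, Alessandrini, Guichard, Rogozinnikov and Wienhard \cite{AGRW} express $T_\rho$ as a sum of Maslov indices over an ideal triangulation; they also reprove Theorem \ref{ThmComp}. Burelle and Treib \cite{BT} use the convergence of monotone sequences to build limit curves, and the polygon in Section \ref{SecApp} is their Schottky description. Canonical fixed points for positive representations in general are studied in \cite{FTWZ}. As far as we know, these works all rely on \cite{BIW10} to pass from maximality of $T_\rho$ to the existence of fixed points. Finally, averaging over amenable boundary groups is a classical device in bounded cohomology, see \cite{Gromov,BBI}.

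\subsection{Guide for the reader}
Section \ref{SecPrelim} fixes notation and recalls the Maslov index. In Section \ref{SecFormula} we prove Theorem \ref{ThmFormulaIntro}, for arbitrary $\Sigma$ since the argument is the same. Section \ref{Sec03} contains the proof of Theorem \ref{ThmMain}, and Section \ref{SecApp} that of Theorem \ref{ThmComp}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Notations}\label{SecNot}
The group $\Gamma$ acts on the universal cover $\tilde\Sigma$. We call the boundary components of $\tilde\Sigma$ \emph{cusps} and denote their set by $\Pc$. The stabilizer of a cusp $p$ is generated by an element $C_p$ which translates $p$ in the direction of its boundary orientation.

Cut $\Sigma$ along disjoint arcs into $2|\chi(\Sigma)|$ hexagons, whose sides are alternately arcs and boundary segments. This amounts to an ideal triangulation of the interior of $\Sigma$. A lifted hexagon meets three cusps. Listed in positive cyclic order, they form a \emph{triangle} $(p,q,r)$. The triangles at a cusp $p$ form a fan
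\begin{equation}\label{EqFan}
(q_{j+1},q_j,p),\quad j\in\Z,\qquad\text{with } C_pq_j=q_{j+d},
\end{equation}
where $d\geq1$ is the \emph{valence} of $p$. There is always a decomposition in which all valences are at least $2$. For $g=0$, double a triangulated $m$-gon. For $g\geq1$, take a one-vertex triangulation of the closed surface and insert the other $m-1$ vertices into triangles, one at a time.

The interior of $\Sigma_{0,3}$, with its orientation, is the quotient of the upper half plane by the group generated by
\[
C_1(z)=\frac{z}{2z+1},\qquad C_2(z)=\frac{-3z+2}{-2z+1},\qquad C_3(z)=z-2.
\]
Here $C_i=C_{p_i}$ for the cusps $p_1=0$, $p_2=1$, $p_3=\infty$. The ideal triangles $(0,1,\infty)$ and $(-1,0,\infty)$ form a fundamental domain. So all valences equal $2$, and the two orbits of triangles are represented by
\begin{equation}\label{EqTwoTriangles}
(p_1,p_2,p_3)\quad\text{and}\quad(C_3p_2,p_1,p_3).
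\end{equation}

\subsection{Lagrangians and the Maslov Index}
The group $G$ preserves the form $\omega((u,v),(u',v'))=v^\top u'-u^\top v'$ on $\R^n\oplus\R^n$. It acts transitively on the compact manifold $\Lambda$, and on pairs of transverse Lagrangians. We put $\infty:=\R^n\oplus0$ and identify a symmetric matrix $Z$ with the Lagrangian $\{(Zv,v)\mid v\in\R^n\}$. This gives exactly the Lagrangians transverse to $\infty$. The stabilizers of $0$ and $\infty$ consist, respectively, of the matrices
\[
\begin{pmatrix}A&0\\ C&A^{-\top}\end{pmatrix}\ \text{ with $A^\top C$ symmetric},\qquad
\begin{pmatrix}A&B\\ 0&A^{-\top}\end{pmatrix}\ \text{ with $A^{-1}B$ symmetric}.
\]
A matrix of the second kind acts by $Z\mapsto AZA^\top+BA^\top$. We write $Y<Z$ if $Z-Y$ is positive definite, and $\sgn$ for the signature.

The \emph{Maslov index} $\beta(y_1,y_2,y_3)$ is the signature of the quadratic form $\omega(v_1,v_2)+\omega(v_2,v_3)+\omega(v_3,v_1)$ on $y_1\oplus y_2\oplus y_3$. It is a Borel function with the following properties (\cite[\S1.5]{LV}, see also \cite[\S4.1]{BT}).
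\begin{enumerate}
\item[(M1)] $\beta$ is a $G$-invariant alternating cocycle.
\item[(M2)] $|\beta|\leq n$, and equality can hold only for pairwise transverse triples.
\item[(M3)] $\beta(Y,Z,\infty)=\sgn(Z-Y)$ for symmetric matrices $Y,Z$.
\end{enumerate}
A triple is \emph{maximal} if $\beta=n$. Thus $(y_1,y_2,\infty)$ is maximal if and only if $y_1,y_2$ are symmetric matrices and $y_1<y_2$. It follows that the maximal triples form a single open $G$-orbit $\Lambda^{(3)}\subset\Lambda^3$. The stabilizer of $(0,I,\infty)$ is $\{\diag(k,k)\mid k\in\On(n)\}$, so
\begin{equation}\label{EqHomogeneous}
\Lambda^{(3)}\simeq G/\On(n).
\end{equation}

Let $\M$ be the set of Borel probability measures on $\Lambda$. We regard $\Lambda$ as the subset of Dirac measures. By Fubini's theorem the extension of $\beta$ to $\M^3$ is again a bounded $G$-invariant alternating cocycle.

\section{A Formula for the Toledo Invariant}\label{SecFormula}

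\subsection{The Toledo Invariant}\label{SecToledo}
Let $\kappa^b_G\in\h^2_{cb}(G,\R)$ be the bounded K\"ahler class. Following \cite[\S1.1]{BIW10}, we carry $\rho^*\kappa_G^b$ through the canonical isomorphisms
\[
\h^2_b(\Gamma,\R)\simeq\h^2_b(\Sigma,\R)\simeq\h^2_b(\Sigma,\partial\Sigma,\R)
\]
and define $T_\rho$ as its value on $[\Sigma,\partial\Sigma]$. The first isomorphism is induced by applying any equivariant map $\tilde\Sigma\to\Gamma$ to the vertices of lifted singular simplices. The second is induced by the inclusion of the cochains which vanish on simplices in $\partial\Sigma$. See \cite[Ch.~5]{Frigerio} for both.

All we need to know about $\kappa_G^b$ is that it is half the Maslov class \cite{CO,Clerc,BIW07}: for any $x\in\Lambda$, the class $\rho^*\kappa_G^b$ is represented by
\begin{equation}\label{EqCocycle}
(\gamma_0,\gamma_1,\gamma_2)\mapsto\tfrac12\beta\big(\rho(\gamma_0)x,\rho(\gamma_1)x,\rho(\gamma_2)x\big).
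\end{equation}

\subsection{Proof of Theorem \ref{ThmFormulaIntro}}
A \emph{measure framing} of $\rho$ is a $\rho$-equivariant map $\Pc\to\M$, $p\mapsto\mu_p$. It is a \emph{framing} if it takes values in $\Lambda$. To give a measure framing is to choose a $\rho(C_p)$-invariant measure for one cusp $p$ in each $\Gamma$-orbit. Every homeomorphism of a compact metric space preserves a probability measure, so every representation has a measure framing.

In view of \eqref{EqTwoTriangles}, Theorem \ref{ThmFormulaIntro} is a special case of the next statement.

\begin{theorem}\label{ThmFormula}
For every representation $\rho:\Gamma\to G$, every measure framing $\mu$ and every decomposition of $\Sigma$ into hexagons,
\[
T_\rho=\frac12\sum_{(p,q,r)}\beta(\mu_p,\mu_q,\mu_r),
\]
where the sum contains one triangle for each hexagon of $\Sigma$.
\end{theorem}

\begin{proof}
Any $\rho$-equivariant map $F:\tilde\Sigma\to\M$, continuous or not, defines a bounded singular cocycle
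\[
b_F(\sigma):=\tfrac12\beta(F\sigma_0,F\sigma_1,F\sigma_2)
\]
on $\Sigma$, where the $\sigma_i$ are the vertices of a lift of $\sigma$. Its bounded class does not depend on $F$. Indeed, by the cocycle identity $b_{F'}-b_F$ is the coboundary of the bounded prism cochain
\[
\tau\mapsto\tfrac12\big(\beta(F\tau_0,F'\tau_0,F'\tau_1)-\beta(F\tau_0,F\tau_1,F'\tau_1)\big).
\]
Taking for $F$ an equivariant map $\tilde\Sigma\to\Gamma$ followed by $\gamma\mapsto\rho(\gamma)x$, we see from \eqref{EqCocycle} that this class is $\rho^*\kappa_G^b$.

Now let $F$ be equal to $\mu_p$ on each cusp $p$, and extend it equivariantly to the interior. Since $\beta$ is alternating, $b_F$ vanishes on simplices in $\partial\Sigma$. Hence $T_\rho=\langle b_F,[\Sigma,\partial\Sigma]\rangle$. As $b_F$ is alternating, this is the sum of its values on the positively oriented faces of a triangulation of $\Sigma$. Divide each hexagon into four faces by joining every second vertex. The three outer faces have a side in $\partial\Sigma$, hence two vertices with the same value of $F$, and contribute $0$. The inner face contributes $\frac12\beta(\mu_p,\mu_q,\mu_r)$.
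\end{proof}

The sum has $2|\chi(\Sigma)|$ terms and $\beta\leq n$. Therefore:

\begin{corollary}\label{CorMax}
Let $\mu$ be any measure framing of $\rho$. Then $\rho$ is maximal if and only if, for every triangle $(p,q,r)$, almost every triple with respect to $\mu_p\otimes\mu_q\otimes\mu_r$ is maximal.
\end{corollary}

\section{Representations of $\Gamma_{0,3}$ into $\Sp(2n,\R)$}\label{Sec03}
We deduce Theorem \ref{ThmMain} from two propositions, which are proved in Sections \ref{SecParam} and \ref{SecFixed}.

\begin{proposition}\label{PropParam}
The formulas \eqref{EqMatrices} define a homeomorphism from
\[
\{(X_1,X_2,X_3)\in\GL(n,\R)^3\mid S:=X_3X_2^{-\top}X_1\text{ is symmetric}\}
\]
onto the space of representations $\rho:\Gamma_{0,3}\to G$ such that $c_1$, $c_2$, $c_3$ fix $0$, $I$, $\infty$, respectively. The restrictions of the $c_i$ to these Lagrangians have matrices $X_1^{-\top}$, $-X_2^{-\top}$, $X_3^{-\top}$, and
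\[
T_\rho=\tfrac12(n+\sgn S).
\]
\end{proposition}

A fixed point $y\in\Lambda$ of $c\in G$ is \emph{non-expanding} if all eigenvalues of the linear map $c|_y$ have modulus at least $1$. The name refers to the action of $c$ on $\Lambda$ near $y$.

\begin{proposition}\label{PropFixed}
Let $\rho:\Gamma\to G$ be maximal and let $p$ be a cusp. Then $\rho(C_p)$ has exactly one non-expanding fixed point $\xi_\rho(p)$, and this point depends continuously on $\rho\in\Hom_{max}(\Gamma,G)$.
\end{proposition}

By uniqueness, $\xi_\rho$ is a framing of $\rho$ and $\xi_{g\rho g^{-1}}=g\xi_\rho$ for $g\in G$. We call $\xi_\rho$ the \emph{canonical framing}.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Proposition \ref{PropFixed} and Corollary \ref{CorMax},
\[
\Phi(\rho):=\big(\xi_\rho(p_1),\xi_\rho(p_2),\xi_\rho(p_3)\big)
\]
defines a continuous $G$-equivariant map $\Hom_{max}(\Gamma_{0,3},G)\to\Lambda^{(3)}$. In Proposition \ref{PropParam}, the representation is maximal exactly when $S>0$, and the three fixed points are non-expanding exactly when all $X_i$ lie in $\bar B$. So $\bar f$ is a homeomorphism of $R$ onto the fibre $\Phi^{-1}(0,I,\infty)$. Conjugating the matrices \eqref{EqMatrices} by $\diag(k,k)$ replaces $X_i$ by $kX_ik^{-1}$.

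By \eqref{EqHomogeneous}, every conjugacy class of maximal representations meets this fibre in exactly one $\On(n)$-orbit. Hence $f$ is a continuous bijection. Near any given $\rho$, a local section of $G\to\Lambda^{(3)}$ provides $g_\rho\in G$, continuous in $\rho$, with $g_\rho(0,I,\infty)=\Phi(\rho)$. Then $f^{-1}[\rho]=[\bar f^{-1}(g_\rho^{-1}\rho g_\rho)]$ is continuous in $\rho$, so $f^{-1}$ is continuous.
\end{proof}

\subsection{The Parameters}\label{SecParam}

\begin{proof}[Proof of Proposition \ref{PropParam}]
A representation is an arbitrary pair $c_1,c_3\in G$, with $c_2^{-1}=c_1c_3$. The pairs with $c_1$ fixing $0$ and $c_3$ fixing $\infty$ are
\[
c_1=\begin{pmatrix}X_1&0\\ X_1+U&X_1^{-\top}\end{pmatrix},\qquad
c_3=\begin{pmatrix}X_3^{-\top}&-X_3^{-\top}-V\\ 0&X_3\end{pmatrix},
\]
where $X_1,X_3$ are invertible and $X_1^\top U$, $X_3^\top V$ are symmetric. We have
\begin{equation}\label{EqDiagonal}
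c_1c_3(v,v)=\big(-X_1Vv,\;-X_1Vv+(X_1^{-\top}X_3-UV)v\big).
\end{equation}
So $c_2$ fixes $I$ if and only if $UV=X_1^{-\top}X_3$. In terms of $X_2:=(X_1V)^\top$, this says that $X_2$ is invertible and
\[
V=X_1^{-1}X_2^\top,\qquad U=X_1^{-\top}S.
\]
Then $X_1^\top U=S$ and $X_3^\top V=X_3^\top S^{-1}X_3$, so both symmetry conditions reduce to $S=S^\top$. Thus the representations correspond bijectively to the stated triples, continuously in both directions.

Since $U=X_1^{-\top}S^\top=X_2^{-1}X_3^\top$, the matrices $c_1$ and $c_3$ are those of \eqref{EqMatrices}. With $E:=X_1X_3^{-\top}$, their product is
\[
c_1c_3=\begin{pmatrix}E&-E-X_2^\top\\ E+X_2^{-1}&-E-X_2^\top-X_2^{-1}\end{pmatrix}.
\]
The inverse of $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in G$ is $\left(\begin{smallmatrix}D^\top&-B^\top\\ -C^\top&A^\top\end{smallmatrix}\right)$, which gives the formula for $c_2$.

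The restrictions of $c_1$ and $c_3$ are visible in the matrices, and \eqref{EqDiagonal} reads $c_2^{-1}(v,v)=-(X_2^\top v,X_2^\top v)$. Finally, $c_3$ maps the Lagrangian $I$ to $-VX_3^{-1}=-S^{-1}$. By \eqref{EqPants} and (M3),
\[
2T_\rho=\beta(0,I,\infty)+\beta(-S^{-1},0,\infty)=n+\sgn S.\qedhere
\]
\end{proof}

\subsection{Fixed Points of Boundary Elements}\label{SecFixed}

\begin{lemma}\label{LemMonotone}
Let $c\in G$, $d\geq1$ and $y,x_0,x_1,\ldots\in\Lambda$. Suppose that $cx_j=x_{j+d}$ and that $(x_{j+1},x_j,y)$ is maximal, for all $j\geq0$.
\begin{enumerate}
\item[(i)] The sequence $(x_j)$ converges to a fixed point of $c$.
\item[(ii)] If $cy=y$, then the limit is $y$ if and only if $y$ is non-expanding.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $y=\infty$ and $x_0=0$. Then $x_j=-N_j$ with symmetric matrices $0=N_0<N_1<N_2<\cdots$.

(i) For $j\geq1$ the positive definite matrices $N_j^{-1}$ decrease, so they converge to some $W\geq0$. Hence $x_j=\{(u,-N_j^{-1}u)\mid u\in\R^n\}$ converges to $\{(u,-Wu)\mid u\in\R^n\}$. The limit is fixed because $cx_j=x_{j+d}$.

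(ii) Now $c$ acts by $Z\mapsto AZA^\top-N_d$, where $A=c|_\infty$. Therefore
\begin{equation}\label{EqSeries}
N_{kd}=\sum_{i=0}^{k-1}A^iN_d(A^\top)^i .
\end{equation}
The limit differs from $\infty$ if and only if $W\neq0$, that is, if the least eigenvalues of the $N_{kd}$ are bounded by some $K$. The compact sets $\{v\mid |v|=1,\ v^\top N_{kd}v\leq K\}$ are nested, so this happens if and only if $v^\top N_{kd}v$ is bounded for some $v\neq0$. By \eqref{EqSeries} and $N_d>0$, this means that $\sum_i|(A^\top)^iv|^2<\infty$. Such a vector $v$ exists if and only if $A$ has an eigenvalue of modulus less than $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropFixed}]
Take a decomposition into hexagons with all valences at least $2$. Put $c:=\rho(C_p)$, and let $q_j$ and $d$ be as in \eqref{EqFan}.

\emph{Step 1: $c$ has a fixed point.} Let $\mu$ be a measure framing. Choose $x_0,\ldots,x_{d-1}$ and $y$ independently at random, with laws $\mu_{q_0},\ldots,\mu_{q_{d-1}}$ and $\mu_p$. Continue the sequence by $x_{j+d}:=cx_j$. By equivariance $x_j$ has law $\mu_{q_j}$ for all $j\geq0$. Since $d\geq2$, the three points $x_{j+1},x_j,y$ are independent. By Corollary \ref{CorMax}, almost surely all the triples $(x_{j+1},x_j,y)$ are maximal. Lemma \ref{LemMonotone}(i) now gives a fixed point.

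\emph{Step 2: exactly one fixed point is non-expanding.} Step 1 applies to every cusp, so $\rho$ has a framing $\xi$. This time put $x_j:=\xi(q_j)$, so that again $cx_j=x_{j+d}$. Let $y$ be any fixed point of $c$, and let $\xi'$ be a framing with $\xi'(p)=y$. For the measure framing $q\mapsto\frac12(\delta_{\xi(q)}+\delta_{\xi'(q)})$, the triple $(x_{j+1},x_j,y)$ has positive mass. So it is maximal by Corollary \ref{CorMax}, and Lemma \ref{LemMonotone} applies. By (i), the sequence $(x_j)$ converges to a fixed point $y^+$, which does not depend on $y$. By (ii), $y$ is non-expanding if and only if $y=y^+$.

\emph{Step 3: continuity.} The pairs $(c,y)$ such that $y$ is a non-expanding fixed point of $c$ form a closed subset of $G\times\Lambda$, because the eigenvalues of $c|_y$ vary continuously. So $\rho\mapsto\xi_\rho(p)$ has closed graph in $\Hom_{max}(\Gamma,G)\times\Lambda$. As $\Lambda$ is compact, this map is continuous.
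\end{proof}

\section{Application: Connected Components}\label{SecApp}

\begin{proof}[Proof of Theorem \ref{ThmComp}]
Put $\ell:=2g+m-1$. Cut $\Sigma$ along $\ell$ arcs into a disc, and lift this disc to $\tilde\Sigma$. The lift meets $2\ell$ cusps, which we now call $p_1,\ldots,p_{2\ell}$, in positive cyclic order. Its arcs are paired by free generators $\gamma_1,\ldots,\gamma_\ell$ of $\Gamma$, say
\[
\gamma_i(p_{a_i},p_{a_i+1})=(p_{b_i+1},p_{b_i}),
\]
with indices modulo $2\ell$. The space $\tilde\Sigma$ is glued from the translates of the disc along these pairings. So a representation $\rho$ with a framing $\xi$ is the same as a collection of Lagrangians $y_j=\xi(p_j)$ and elements $g_i=\rho(\gamma_i)$ such that
\[
g_i(y_{a_i},y_{a_i+1})=(y_{b_i+1},y_{b_i}).
\]
Let $\mathcal F$ be the space of these data with $\rho$ maximal and $y_{2\ell}=\infty$. Subdivide the disc into hexagons with triangles $(p_j,p_{j+1},p_{2\ell})$, $1\leq j\leq2\ell-2$. When $y_{2\ell}=\infty$, Corollary \ref{CorMax} shows that $\rho$ is maximal if and only if the other $y_j$ are symmetric matrices with
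\begin{equation}\label{EqChain}
y_1<y_2<\cdots<y_{2\ell-1}.
\end{equation}

\emph{Upper bound.} The solutions of \eqref{EqChain} form a convex set, and for each of them the $y_j$ are pairwise transverse. The group $G$ is transitive on transverse pairs, with stabilizer $\GL(n,\R)$. So $\mathcal F$ is a fibre bundle over a convex set with fibre $\GL(n,\R)^\ell$, and it has $2^\ell$ components. It maps continuously to $\Rep_{max}(\Gamma,G)$, and this map is onto by Proposition \ref{PropFixed}. Hence there are at most $2^\ell$ components.

\emph{Lower bound.} For a point of $\mathcal F$, orient $y_{2\ell}=\R^n\oplus0$ by projecting to the first factor, and the other $y_j$ by projecting to the second. Let $\varepsilon_i=1$ if $g_i:y_{a_i}\to y_{b_i+1}$ preserves orientation, and $\varepsilon_i=-1$ otherwise. An element $\left(\begin{smallmatrix}A&B\\ 0&A^{-\top}\end{smallmatrix}\right)$ of the stabilizer of $\infty$ multiplies all these orientations by the sign of $\det A$, so it does not change the $\varepsilon_i$. Conjugating $(\rho,\xi_\rho)$ into $\mathcal F$ therefore gives a well-defined map
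\[
\varepsilon:\Rep_{max}(\Gamma,G)\to\{\pm1\}^\ell.
\]
It is locally constant, since $\xi_\rho$ is continuous in $\rho$ and $G\to\Lambda$ has local sections.

It remains to see that $\varepsilon$ is onto. Let $h:\Gamma\to\SL(2,\R)$ lift the holonomy of a complete hyperbolic structure of finite area on the interior of $\Sigma$. Let $t_p\in\R\cup\{\infty\}$ be the fixed point of $h(C_p)$, normalized so that $t_{p_{2\ell}}=\infty$. For a homomorphism $\eta:\Gamma\to\{\diag(\pm1,1,\ldots,1)\}\subset\On(n)$ consider $\rho:=h\otimes\eta$. It has the framing $p\mapsto t_pI$, which satisfies \eqref{EqChain}, so $\rho$ is maximal. All eigenvalues of $\rho(C_p)$ are $\pm1$, so this framing is the canonical one. Changing $\eta$ on the single generator $\gamma_i$ changes $\varepsilon_i$ and no other sign. Hence $\varepsilon$ takes all $2^\ell$ values.
\end{proof}

\end{document}
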